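\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{mathptmx}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\eb{{\mathbf e}}
\def\xb{{\mathbf x}}
\def\yb{{\mathbf y}}
\def\Ac{{\mathcal A}}
\def\Cc{{\mathcal C}}
\def\Gc{{\mathcal G}}
\def\Kc{{\mathcal K}}
\def\Lc{{\mathcal L}}
\def\Oc{{\mathcal O}}
\def\Pc{{\mathcal P}}
\def\Qc{{\mathcal Q}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pk}{pk}
\DeclareMathOperator{\tp}{top}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{Enriched antichain polytopes and their $\gamma$-positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ohsugi and Tsuchiya conjectured that every locally anti-blocking reflexive polytope has a $\gamma$-positive $h^*$-polynomial. This is a statement about perfect graphs, and they proved it for comparability graphs and for complements of bipartite graphs. We prove it for the complements of all comparability graphs, that is, for the dual polytope of every enriched chain polytope. These duals need not have flag lattice triangulations. We show that their $\gamma$-coefficients count new objects, called enriched $P$-flows, by applying a fractional linear change of variables to a recursion on polymatroids. We then show that $\gamma$-positivity of arbitrary reflexive polytopes is preserved by composition along the chains, or along the antichains, of any poset. The conjecture follows for all graphs built from comparability graphs and their complements by substitution.
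\end{abstract}

\maketitle

\section{Introduction}

Let $\Pc\subset\RR^n$ be a lattice polytope of dimension $n$. Its {\em $h^*$-polynomial} is defined by
\[
\sum_{m\ge0}|m\Pc\cap\ZZ^n|\,t^m=\frac{h^*(\Pc,t)}{(1-t)^{n+1}}.
\]
We call $\Pc$ {\em reflexive} if the origin lies in its interior and the dual $\Pc^\vee$ is again a lattice polytope. In that case there are unique integers $\gamma_j$ with
\[
h^*(\Pc,t)=\sum_{0\le j\le n/2}\gamma_j\,t^j(1+t)^{n-2j},
\]
and $h^*(\Pc,t)$ is {\em $\gamma$-positive} if all $\gamma_j$ are nonnegative. This property is stronger than unimodality.

Let $P$ be a finite poset on $[n]=\{1,\dots,n\}$. Ohsugi and Tsuchiya attached to $P$ two reflexive polytopes, the enriched chain polytope $\Cc^{(e)}_P$ \cite{OTchain} and the enriched order polytope $\Oc^{(e)}_P$ \cite{OTorder}. Both count left enriched $P$-partitions, and the theory of Stembridge \cite{Stembridge} and Petersen \cite{Petersen} shows that their common $h^*$-polynomial is $\gamma$-positive. More generally, every perfect graph $G$ on $[n]$ gives a reflexive polytope
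\[
\Qc_G^\pm=\Big\{\xb\in\RR^n:\sum_{i\in C}|x_i|\le1\mbox{ for every clique $C$ of $G$}\Big\},
\]
and $\Cc^{(e)}_P$ is the one given by the comparability graph of $P$. By a theorem of Kohl, Olsen and Sanyal \cite{KOS}, the {\em locally anti-blocking reflexive polytopes} are exactly the lattice polytopes $\Pc$ that agree, in each closed orthant $\RR^n_\varepsilon$, with $\Qc^\pm_{G_\varepsilon}$ for some perfect graph $G_\varepsilon$. We call the $G_\varepsilon$ the {\em orthant graphs} of $\Pc$.

Ohsugi and Tsuchiya \cite{OTlab} conjectured that all these polytopes have $\gamma$-positive $h^*$-polynomials, and reduced the conjecture to the polytopes $\Qc^\pm_G$. They settled it when $G$ is a comparability graph \cite{OTchain} and when $G$ is the complement of a bipartite graph \cite{OTbip}. Their parallel conjecture for symmetric edge polytopes was recently disproved by Ferroni \cite{Ferroni}.

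Passing from $G$ to its complement replaces $\Qc_G^\pm$ by its dual. We therefore study the polytope
\[
\Ac^{(e)}_P:=\big(\Cc^{(e)}_P\big)^\vee=\Big\{\xb\in\RR^n:\sum_{i\in A}|x_i|\le1\mbox{ for every antichain $A$ of $P$}\Big\},
\]
which we call the {\em enriched antichain polytope} of $P$. It equals $\Qc^\pm_G$ for the {\em incomparability graph} $G$ of $P$. The Gr\"obner basis method of \cite{OTchain,OTorder} is not available here. Indeed, $\Ac^{(e)}_P$ may have no flag lattice triangulation at all (Example~\ref{ex:crown}), so its $\gamma$-positivity is not an instance of Gal's conjecture \cite{Gal} for such triangulations.

The role of $P$-partitions is taken by the following objects. An {\em enriched $P$-flow} is a triple $(U,D,f)$, where $U$ and $D$ are disjoint subsets of $P$ with $|U|=|D|$ and $f:P\to\ZZ$ is a map, such that
\begin{itemize}
\item[(i)] $f(i)\ge0$ for $i\in U$, and $f(i)<0$ for $i\in D$;
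\item[(ii)] for every poset ideal $I$ of $P$,
\[
\sum_{i\in\max(I)}|f(i)|\ \le\ |D\cap I|-|U\cap I|.
\]
\end{itemize}
The name refers to sending one unit downwards from each element of $U$ to the elements of $D$, with at least $|f(i)|$ units arriving at $i$. Taking for $I$ the ideal generated by $i$ gives $|f(i)|\le|D|$, so there are finitely many enriched $P$-flows. Set
\[
V_P(z)=\sum_{(U,D,f)}z^{|D|},
\]
the sum being over all of them.

\begin{Theorem}\label{thm:main}
For every finite poset $P$ on $[n]$,
\[
h^*(\Ac^{(e)}_P,t)=(1+t)^n\,V_P\left(\frac{4t}{(1+t)^2}\right).
\]
In particular, $h^*(\Ac^{(e)}_P,t)$ is $\gamma$-positive.
\end{Theorem}

Our second result replaces the coordinates by arbitrary reflexive polytopes. For a reflexive polytope $\Kc$, write $\|\xb\|_\Kc=\min\{s\ge0:\xb\in s\Kc\}$. Given a perfect graph $G$ on $[n]$ and reflexive polytopes $\Kc_i\subset\RR^{d_i}$, put
\[
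G[\Kc_1,\dots,\Kc_n]=\Big\{(\xb_1,\dots,\xb_n):\sum_{i\in C}\|\xb_i\|_{\Kc_i}\le1\mbox{ for every clique $C$ of $G$}\Big\}.
\]

\begin{Theorem}\label{thm:comp}
Let $G$ be the comparability graph or the incomparability graph of a poset on $[n]$, and let $\Kc_1,\dots,\Kc_n$ be reflexive polytopes with $\gamma$-positive $h^*$-polynomials. Then $G[\Kc_1,\dots,\Kc_n]$ is a reflexive polytope with a $\gamma$-positive $h^*$-polynomial.
\end{Theorem}

For $n=2$ the composition is a free sum or a product, and the statement follows from results of Braun \cite{Braun} and of Br\"and\'en, Ferroni and Jochemko \cite{BFJ}, respectively.

Let $\Gc$ be the smallest class of graphs that contains the one-vertex graph and is closed under substituting members of $\Gc$ for the vertices of a comparability graph or an incomparability graph. Its members are perfect \cite{Lovasz}. The class is closed under complements, induced subgraphs, disjoint unions and joins.

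\begin{Theorem}\label{thm:lab}
A locally anti-blocking reflexive polytope whose orthant graphs belong to $\Gc$ has a $\gamma$-positive $h^*$-polynomial.
\end{Theorem}

We do not prove the conjecture for all perfect graphs. For example, our method does not cover general line graphs of bipartite graphs or their complements.

Section~2 collects the known results that we use, and Section~3 treats basic properties of enriched $P$-flows. In Section~4 we remove the elements of $P$ one at a time and record the remaining constraints in a polymatroid. We show that this step is given by a divided difference operator (Proposition~\ref{prop:nabla}). In Section~5 we apply that fact twice, in two coordinate systems related by a fractional linear map. The first application counts lattice points and the second counts enriched $P$-flows, which gives Theorem~\ref{thm:main}. Theorems~\ref{thm:comp} and~\ref{thm:lab} are proved in Section~6.

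Two ingredients have well-known antecedents. Encoding a polymatroid by its vertex monomials, and changing variables in such data, is standard for the permutohedral variety; compare the exceptional isomorphisms of Berget, Eur, Spink and Tseng \cite{BEST}. When $P$ is a chain, our operator is $u+(u^2-1)\frac{d}{du}$, the hyperbolic form of the recursion for the derivative polynomials of the secant \cite{Hoffman}.

\section{Enriched chain polytopes and perfect graphs}

We first rewrite $\gamma$-positivity in a convenient form. Throughout the paper,
\[
\lambda=\lambda(t)=\frac{1+t}{1-t},\qquad q=q(t)=\lambda^2-1=\frac{4t}{(1-t)^2}.
\]
If $\Kc\subset\RR^d$ is reflexive, then $\|\cdot\|_\Kc$ takes integer values on $\ZZ^d$. Hence
\begin{equation}\label{eq:F}
F_\Kc(t):=\sum_{\xb\in\ZZ^d}t^{\|\xb\|_\Kc}=\frac{h^*(\Kc,t)}{(1-t)^d}=\sum_{0\le j\le d/2}4^{-j}\gamma_j\,q^j\lambda^{d-2j}.
\end{equation}

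For $W\subset[n]$ let $\eb_W\in\RR^n$ be its indicator vector. The {\em stable set polytope} $\Qc_G$ of a graph $G$ is the convex hull of the vectors $\eb_W$ with $W$ stable.

\begin{Proposition}[\cite{Chvatal}]\label{prop:chvatal}
If $G$ is perfect, then $\Qc_G=\Qc_G^\pm\cap\RR^n_{\ge0}$.
\end{Proposition}

The polytope $\Cc^{(e)}_P$ is the convex hull of all vectors obtained from $\eb_A$, with $A$ an antichain, by changing signs. This gives the description of its dual in Section~1.

A poset $P$ on $[n]$ is {\em naturally labeled} if $i<_Pj$ implies $i<j$. Let $\Lc(P)$ be its set of linear extensions, written as words $\pi=\pi_1\cdots\pi_n$. Put $\pi_0=0$, and let $\pk(\pi)$ be the number of indices $1\le i\le n-1$ with $\pi_{i-1}<\pi_i>\pi_{i+1}$.

\begin{Proposition}[\cite{OTchain}]\label{prop:chain}
Let $P$ be naturally labeled. Then $\Cc^{(e)}_P$ is reflexive and
\[
h^*(\Cc^{(e)}_P,t)=\sum_{\pi\in\Lc(P)}(4t)^{\pk(\pi)}(1+t)^{n-2\pk(\pi)}.
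\]
\end{Proposition}

The reduction mentioned in Section~1 is the following formula.

\begin{Proposition}[{\cite[Theorem~0.1]{OTlab}}]\label{prop:average}
Let $\Pc\subset\RR^n$ be a locally anti-blocking reflexive polytope with orthant graphs $G_\varepsilon$. Then
\[
h^*(\Pc,t)=\frac1{2^n}\sum_{\varepsilon\in\{-1,1\}^n}h^*(\Qc^\pm_{G_\varepsilon},t).
\]
\end{Proposition}

\section{Basic properties of enriched $P$-flows}

An element $i\in P$ is {\em idle} in a triple $(U,D,f)$ if $i\notin U\cup D$ and $f(i)=0$.

\begin{Lemma}\label{lem:idleflow}
Let $S\subset P$. Restriction is a bijection from the enriched $P$-flows in which all elements of $S$ are idle to the enriched $(P\setminus S)$-flows.
\end{Lemma}

\begin{proof}
Put $Q=P\setminus S$, and consider a triple in which all elements of $S$ are idle. If $I$ is an ideal of $P$, then $I\cap Q$ is an ideal of $Q$ and $\max(I)\cap Q\subset\max(I\cap Q)$. So condition (ii) for $Q$ implies (ii) for $P$. Conversely, an ideal $J$ of $Q$ generates an ideal $I$ of $P$ with $I\cap Q=J$ and $\max(I)=\max(J)$.
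\end{proof}

\begin{Proposition}\label{prop:flows}
Let $P$ be a finite poset on $[n]$.
\begin{itemize}
\item[{\rm (a)}] If $P'$ is a poset on $[n]$ containing all relations of $P$, then $V_{P'}(z)-V_P(z)$ has nonnegative coefficients.
\item[{\rm (b)}] The coefficient of $z^k$ in $V_P(z)$ is positive if and only if $P$ has $k$ disjoint pairs of comparable elements.
\end{itemize}
\end{Proposition}

\begin{proof}
(a) An ideal $I$ of $P'$ is an ideal of $P$, and its maximal elements in $P'$ are maximal in $P$. Hence every enriched $P$-flow is an enriched $P'$-flow.

(b) Given $k$ disjoint comparable pairs, let $U$ consist of their larger elements and $D$ of their smaller ones. Let $f$ be $-1$ on $D$ and $0$ elsewhere. The partner of an element of $U\cap I$ lies in $D\cap(I\setminus\max(I))$, so (ii) holds.

Conversely, let $(U,D,f)$ be an enriched $P$-flow and let $I$ be the ideal generated by a subset $U'\subset U$. Since $|f|\ge1$ on $D$, condition (ii) gives $|U'|\le|D\cap(I\setminus\max(I))|$. Every element of $I\setminus\max(I)$ lies strictly below an element of $U'$. By Hall's theorem, $U$ can be matched with $D$ along relations of $P$.
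\end{proof}

\begin{Example}
Let $P$ be the chain $1<2<3<4$. For $D=\{i\}$ and $U=\{j\}$ with $i<j$ there are $3^{j-i-1}$ choices of $f$. There are four choices for $D=\{1,2\}$ and one for $D=\{1,3\}$. Thus $V_P(z)=1+18z+5z^2$. Theorem~\ref{thm:main} gives $1+76t+230t^2+76t^3+t^4$, which is the $h^*$-polynomial of the cube $\Ac^{(e)}_P=[-1,1]^4$.
\end{Example}

\begin{Example}\label{ex:crown}
Suppose that $P$ has no chain of three elements. Then (ii) forces $f$ to be $-1$ on $D$ and $0$ elsewhere, and it becomes Hall's condition. So $V_P(z)$ counts the vertex sets of matchings of the comparability graph. In this case Theorem~\ref{thm:main} is the formula of \cite{OTbip}.

Now let the comparability graph be a cycle of length $2r$ with $r\ge3$. The equations $\sum_{i\in\min(P)}x_i=\sum_{i\in\max(P)}x_i=1$ define a face of $\Ac^{(e)}_P$. Its lattice points are the $2r$ vectors $\eb_{\{i,j\}}$ with $i<_Pj$. They have a unique affine dependence up to scaling, with $r$ points on each side. Hence both lattice triangulations of this face have a minimal nonface of size $r$, and no lattice triangulation of $\Ac^{(e)}_P$ is flag.
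\end{Example}

\section{Polymatroids and divided differences}

In this section and the next, $P$ is naturally labeled. For $0\le k\le n$, let $P_k$ be the subposet on $[k]$ and let $E_k=\{0,1,\dots,k\}$. For $k\ge1$ the element $k$ is maximal in $P_k$, and we set
\[
N_k=\{0\}\cup\{i:i<_Pk\}\subset E_{k-1}.
\]
A {\em rank function} on $E_k$ is a nondecreasing submodular function $\rho:2^{E_k}\to\ZZ$ with $\rho(\emptyset)=0$. For a set $N$, let $\chi_N(S)$ be $1$ if $S$ meets $N$ and $0$ otherwise; this is a rank function. We abbreviate $S\cup\{k\}$ to $S+k$ and $\rho(\{k\})$ to $\rho(k)$.

A {\em step} is a pair $(a,c)\in\ZZ_{\ge0}\times\{-1,0,1\}$ with $a+c\ge0$. Given a rank function $\rho$ on $E_k$ with $k\geq 1$ and a step $(a,c)$ with $a\le\rho(k)$, define
\[
\rho_{a,c}(S)=
\begin{cases}
\rho(S+k)+c&\mbox{if }S\cap N_k\ne\emptyset,\\
\min\{\rho(S),\ \rho(S+k)-a\}&\mbox{if }S\cap N_k=\emptyset,
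\end{cases}
\qquad S\subset E_{k-1}.
\]
Note that $\rho_{a,c}=\rho_{a,0}+c\chi_{N_k}$ and $\rho_{a,c}(E_{k-1})=\rho(E_k)+c$.

\begin{Lemma}\label{lem:rank}
The function $\rho_{a,c}$ is a rank function on $E_{k-1}$.
\end{Lemma}

\begin{proof}
The function $\rho'=\rho-a\chi_{\{k\}}$ is submodular, because $\chi_{\{k\}}$ is modular. So is $S\mapsto\min\{\rho'(S),\rho'(S+k)\}$: apply submodularity of $\rho'$ to two sets attaining the minima. Hence
\[
\widetilde\rho(S)=(a+c)\chi_{\{k\}}(S)+\min\{\rho'(S),\rho'(S+k)\}
\]
is submodular on $E_k$. It equals $\rho(S)+c$ if $k\in S$, and $\min\{\rho(S),\rho(S+k)-a\}$ otherwise. It is nondecreasing since $a+c\ge0$, and $\widetilde\rho(\emptyset)=0$ since $a\le\rho(k)$.

For $S\subset E_{k-1}$, let $\varphi(S)$ be $S+k$ if $S$ meets $N_k$, and $S$ otherwise. Then $\rho_{a,c}=\widetilde\rho\circ\varphi$. The map $\varphi$ preserves unions and satisfies $\varphi(S\cap T)\subset\varphi(S)\cap\varphi(T)$. Therefore $\widetilde\rho\circ\varphi$ is nondecreasing and submodular.
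\end{proof}

A sequence of steps $(a_i,c_i)_{i\in[k]}$ is {\em $\rho$-admissible} if
\begin{equation}\label{eq:adm}
\sum_{i\in A}a_i\ \le\ \rho(F)+\sum_{i\in F\setminus A}c_i
\end{equation}
for every filter $F$ of $P_k$ and every $A\subset\min(F)$. For $k=0$ the empty sequence is admissible.

\begin{Lemma}\label{lem:adm}
A sequence $(a_i,c_i)_{i\in[k]}$ is $\rho$-admissible if and only if $a_k\le\rho(k)$ and $(a_i,c_i)_{i\in[k-1]}$ is $\rho_{a_k,c_k}$-admissible.
\end{Lemma}

\begin{proof}
Fix a filter $F'$ of $P_{k-1}$ and a set $A'\subset\min(F')$. Consider the inequalities (\ref{eq:adm}) with $F\setminus\{k\}=F'$ and $A\setminus\{k\}=A'$. Each is an upper bound for the same number $\sum_{i\in A'}a_i-\sum_{i\in F'\setminus A'}c_i$.

If $F'$ meets $N_k$, then $k\in F$ and $k$ is not minimal in $F$. The only bound is $\rho(F'+k)+c_k$. If $F'$ does not meet $N_k$, then the three cases $k\notin F$, $k\in A$ and $k\in F\setminus A$ give the bounds
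\[
\rho(F'),\qquad\rho(F'+k)-a_k,\qquad\rho(F'+k)+c_k.
\]
The last is redundant because $a_k+c_k\ge0$. For $F'=\emptyset$ these inequalities say exactly that $a_k\le\rho(k)$. Given this, the best bound is $\rho_{a_k,c_k}(F')$ in both cases.
\end{proof}

We now pass from rank functions to polynomials. Let $\Sigma_k$ be the set of all linear orders on $E_k$ with least element $0$. They are not required to be compatible with $P$. A {\em family} on $E_k$ is a collection $g=(g_\sigma)_{\sigma\in\Sigma_k}$ of functions of the variables $X_0,\dots,X_k$. A rank function $\rho$ defines the family of monomials $X^\rho$ with
\[
(X^\rho)_\sigma=\prod_{j\in E_k}X_j^{\rho(\{i\,:\,i\ge_\sigma j\})-\rho(\{i\,:\,i>_\sigma j\})}.
\]
Clearly $X^{\rho+\rho'}=X^\rho X^{\rho'}$, and $(X^{\chi_N})_\sigma$ is the variable of the $\sigma$-largest element of $N$.

Let $g$ be a family of polynomials on $E_k$, and let $\sigma\in\Sigma_{k-1}$. Write $b=b(\sigma)$ for the $\sigma$-largest element of $N_k$, and let
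\[
b=w_0<_\sigma w_1<_\sigma\dots<_\sigma w_s
\]
be the elements weakly above $b$. For $0\le i\le s$, let $g_i$ be the member of $g$ indexed by the order obtained from $\sigma$ by inserting $k$ immediately above $w_i$. Define two families on $E_{k-1}$ by
\[
(R_kg)_\sigma=g_0\big|_{X_k=X_b},\qquad
(\nabla_kg)_\sigma=\left(\frac{\partial g_0}{\partial X_k}+\sum_{i=1}^s\frac{g_i-g_{i-1}}{X_k-X_{w_i}}\right)\bigg|_{X_k=X_b}.
\]
In general $\nabla_kg$ consists of rational functions. We also write $X_b$ for the family $\sigma\mapsto X_{b(\sigma)}$, which is $X^{\chi_{N_k}}$.

\begin{Proposition}\label{prop:nabla}
For every rank function $\rho$ on $E_k$,
\[
R_kX^\rho=X^{\rho_{0,0}}\qquad\mbox{and}\qquad\nabla_kX^\rho=\sum_{a=1}^{\rho(k)}X^{\rho_{a,-1}}.
\]
\end{Proposition}

\begin{proof}
Fix $\sigma\in\Sigma_{k-1}$ and put $g=X^\rho$. For $0\le i\le s$ set
\[
S_i=\{w_{i+1},\dots,w_s\},\qquad e_i=\rho(S_i+k)-\rho(S_i).
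\]
By submodularity, $0\le e_0\le e_1\le\dots\le e_s=\rho(k)$. We have $g_i=X_k^{e_i}m_i$, where $m_i$ is a monomial in $X_0,\dots,X_{k-1}$.

For $i\ge1$, the monomials $m_{i-1}$ and $m_i$ differ only in the exponent of $X_{w_i}$. This exponent is $\rho(S_{i-1})-\rho(S_i)$ in the first and $\rho(S_{i-1}+k)-\rho(S_i+k)$ in the second. Hence $m_{i-1}=m_iX_{w_i}^{e_i-e_{i-1}}$, and
\[
\frac{g_i-g_{i-1}}{X_k-X_{w_i}}=\sum_{a=e_{i-1}+1}^{e_i}m_i\,X_k^{a-1}X_{w_i}^{e_i-a}.
\]
Moreover $\partial g_0/\partial X_k=e_0\,m_0X_k^{e_0-1}$. Since $X^{\rho_{a,0}}=X_bX^{\rho_{a,-1}}$ for $a\ge1$, both assertions follow once we show that
\begin{equation}\label{eq:vertex}
(X^{\rho_{a,0}})_\sigma=
\begin{cases}
m_0\,X_b^{e_0}&\mbox{if }0\le a\le e_0,\\
m_i\,X_b^{a}X_{w_i}^{e_i-a}&\mbox{if }e_{i-1}<a\le e_i,\ i\geq 1.
\end{cases}
\end{equation}

The upper sets of $\sigma$ that avoid $N_k$ are $S_0,\dots,S_s$, and
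\[
\rho_{a,0}(S_j)=\rho(S_j)+\min\{0,e_j-a\}.
\]
On every other upper set $S$ we have $\rho_{a,0}(S)=\rho(S+k)$.

If $a\le e_0$, then $\rho_{a,0}(S_j)=\rho(S_j)$ for all $j$. So all exponents agree with those of $m_0$, except that the exponent of $X_b$ is larger by $e_0$.

If $e_{i-1}<a\le e_i$, then $\rho_{a,0}(S_j)$ equals $\rho(S_j)$ for $j\ge i$ and $\rho(S_j+k)-a$ for $j<i$. So all exponents agree with those of $m_i$, with two exceptions. The exponent of $X_{w_i}$ is $\rho(S_{i-1}+k)-a-\rho(S_i)$, which is larger by $e_i-a$. The exponent of $X_b$ is larger by $a$. This proves (\ref{eq:vertex}).
\end{proof}

\section{The Ehrhart series of enriched antichain polytopes}

We first use Proposition~\ref{prop:nabla} to count lattice points. Define
\[
T_k=R_k+2X_b\nabla_k .
\]
Let $\tp(\sigma)$ be the largest element of $\sigma$, and let $X_{\tp}$ be the family $\sigma\mapsto X_{\tp(\sigma)}$. A family on $E_0$ is a single function of $X_0$.

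\begin{Lemma}\label{lem:count}
For every integer $m\ge0$,
\[
|m\Ac^{(e)}_P\cap\ZZ^n|=\big(T_1T_2\cdots T_nX_{\tp}^m\big)\big|_{X_0=1}.
\]
\end{Lemma}

\begin{proof}
Proposition~\ref{prop:nabla} gives $T_kX^\rho=X^{\rho_{0,0}}+2\sum_{a=1}^{\rho(k)}X^{\rho_{a,0}}$. We have $X_{\tp}^m=X^\rho$ with $\rho=m\chi_{E_n}$. By Lemmas~\ref{lem:rank} and~\ref{lem:adm}, the right side therefore counts the $\rho$-admissible sequences $(a_i,0)_{i\in[n]}$, with a factor $2$ for each nonzero $a_i$. Such a sequence is admissible exactly when $\sum_{i\in A}a_i\le m$ for all antichains $A$. The factors $2$ account for the signs of the coordinates.
\end{proof}

Next we take a second set of variables $Y_0,\dots,Y_k$. We use the same symbols $R_k$ and $\nabla_k$ for the operators in these variables. On families of polynomials in the $Y_j$ with coefficients in $\ZZ[\lambda]$, define
\[
\widetilde T_k=(\lambda+Y_b)R_k+(q+2\lambda Y_b+Y_b^2)\nabla_k .
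\]
Proposition~\ref{prop:nabla} gives
\begin{equation}\label{eq:tilde}
\widetilde T_kY^\rho=\sum_{(a,c)}\omega(a,c)\,Y^{\rho_{a,c}},
\end{equation}
where the sum is over the steps with $a\le\rho(k)$, and
\[
\omega(a,1)=1,\qquad\omega(a,-1)=q,\qquad\omega(0,0)=\lambda,\qquad\omega(a,0)=2\lambda\quad(a\ge1).
\]

\begin{Lemma}\label{lem:flowcount}
Let $1$ denote the constant family on $E_n$. Then
\[
\big(\widetilde T_1\widetilde T_2\cdots\widetilde T_n1\big)\big|_{Y_0=0}=\sum_{(U,D,f)}q^{|D|}\lambda^{n-2|D|},
\]
where the sum is over the enriched $P$-flows.
\end{Lemma}

\begin{proof}
We have $1=Y^\rho$ with $\rho=0$. By (\ref{eq:tilde}) and Lemma~\ref{lem:adm},
\[
\widetilde T_1\cdots\widetilde T_n1=\sum\Big(\prod_{i=1}^n\omega(a_i,c_i)\Big)Y_0^{c_1+\dots+c_n},
\]
summed over the $0$-admissible sequences. Setting $Y_0=0$ keeps the sequences with $\sum_ic_i=0$. For such a sequence put $U=\{i:c_i=1\}$ and $D=\{i:c_i=-1\}$, so that $|U|=|D|$.

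The rule $I=P\setminus(F\setminus A)$ matches the pairs $(F,A)$ in (\ref{eq:adm}) with the pairs $(I,A)$, where $I$ is an ideal and $A\subset\max(I)$. Under this rule $\sum_{i\in F\setminus A}c_i=|D\cap I|-|U\cap I|$. Thus admissibility is condition (ii) with $|f(i)|=a_i$. Condition (i) fixes the sign of $f(i)$ on $U\cup D$, where $a_i\ge1$ for $i\in D$ by the definition of a step. For $i\notin U\cup D$ with $a_i\ge1$ there are two signs, and they account for the factor $2$ in $\omega(a_i,0)$.
\end{proof}

The two recursions are related by a fractional linear map. Put
\[
u(X)=\frac{1+tX}{1-tX},
\]
so that $u(1)=\lambda$. For a family $h$ of polynomials in the $Y_j$, define a family $\widehat h$ in the $X_j$ by
\[
\widehat h_\sigma=\frac{1}{1-tX_{\tp(\sigma)}}\ h_\sigma\big|_{Y_j=u(X_j)-\lambda\ \mbox{\scriptsize for all } j}.
\]
Its members are rational functions. Their expansions in $t$ have polynomial coefficients, and $T_k$ acts on these expansions coefficient by coefficient.

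\begin{Proposition}\label{prop:mobius}
Let $h$ be a $\ZZ[\lambda]$-linear combination of families $Y^\rho$ on $E_k$. Then
\[
T_k\widehat h=\widehat{\widetilde T_kh}.
\]
\end{Proposition}

\begin{proof}
Fix $\sigma\in\Sigma_{k-1}$, and write $B=X_b$, $W_i=X_{w_i}$ and $M=W_s=X_{\tp(\sigma)}$. Regard $h_0,\dots,h_s$ as functions of the $X_j$ through $Y_j=u(X_j)-\lambda$. Then
\[
\widehat h_i=\frac{h_i}{1-tM}\quad(i<s),\qquad\widehat h_s=\frac{h_s}{1-tX_k}.
\]
In the displays below, all functions are evaluated at $X_k=B$. First,
\[
(1-tM)(R_k\widehat h)_\sigma=h_0.
\]
Next we claim that
\[
(1-tM)(\nabla_k\widehat h)_\sigma=\frac{\partial h_0}{\partial X_k}+\sum_{i=1}^s\frac{h_i-h_{i-1}}{B-W_i}+\frac{t\,h_s}{1-tB}.
\]
For $s=0$ this is the product rule. For $s\ge1$ it follows from
\[
\frac{1}{B-M}\left(\frac{1-tM}{1-tB}-1\right)=\frac{t}{1-tB}.
\]

Now write $h_s=h_0+\sum_{i=1}^s(h_i-h_{i-1})$, and use the identity
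\[
\frac1{B-W}+\frac t{1-tB}=\frac{u'(B)}{u(B)-u(W)}
\]
together with $\partial h_0/\partial X_k=u'(B)\,\partial h_0/\partial Y_k$. We obtain
\[
(1-tM)(\nabla_k\widehat h)_\sigma=u'(B)\,(\nabla_kh)_\sigma+\frac{t\,h_0}{1-tB},
\]
where $\nabla_kh$ is computed in the variables $Y_j$. Consequently
\[
(1-tM)(T_k\widehat h)_\sigma=\Big(1+\frac{2tB}{1-tB}\Big)(R_kh)_\sigma+2Bu'(B)\,(\nabla_kh)_\sigma .
\]
The first coefficient is $u(B)=\lambda+Y_b$. The second is
\[
\frac{4tB}{(1-tB)^2}=u(B)^2-1=q+2\lambda Y_b+Y_b^2 .
\]
So the right side is $(\widetilde T_kh)_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Neither side depends on the labeling, so we may take $P$ naturally labeled. The family $\widehat1$ equals $\sum_{m\ge0}t^mX_{\tp}^m$. By (\ref{eq:tilde}) and Lemma~\ref{lem:rank}, Proposition~\ref{prop:mobius} can be applied $n$ times in succession. Since $X_0=1$ corresponds to $Y_0=0$, Lemmas~\ref{lem:count} and~\ref{lem:flowcount} give
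\[
\sum_{m\ge0}|m\Ac^{(e)}_P\cap\ZZ^n|\,t^m
=\big(T_1\cdots T_n\widehat1\,\big)\big|_{X_0=1}
=\frac1{1-t}\sum_{(U,D,f)}q^{|D|}\lambda^{n-2|D|}.
\]
Multiplying by $(1-t)^{n+1}$ completes the proof.
\end{proof}

Theorem~\ref{thm:main} and Proposition~\ref{prop:flows} have the following consequence.

\begin{Corollary}
The $\gamma$-coefficients of $h^*(\Ac^{(e)}_P,t)$ weakly increase when relations are added to $P$. If $\nu$ is the largest number of disjoint comparable pairs in $P$, then $\gamma_j>0$ exactly for $j\le\nu$, and $-1$ is a root of $h^*(\Ac^{(e)}_P,t)$ of multiplicity $n-2\nu$.
\end{Corollary}

\section{Compositions and locally anti-blocking polytopes}

To treat comparability graphs and incomparability graphs together, we need a version of Lemma~\ref{lem:idleflow} for linear extensions. Let $P$ be naturally labeled, let $\pi\in\Lc(P)$, and let $v\in P$. Write $B(v)$ for the longest consecutive subword of $\pi$ that contains $v$ and has all its letters at most $v$. We call $v$ {\em idle} in $\pi$ if
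\begin{itemize}
\item $v$ is the last letter of $B(v)$, and
\item $B(v)$ is a prefix of $\pi$ or contains a letter $p<_Pv$.
\end{itemize}
Subposets of $P$ keep the order of their labels.

\begin{Lemma}\label{lem:idleext}
Let $S\subset P$. Deleting the letters of $S$ is a bijection, preserving $\pk$, from the linear extensions of $P$ in which all elements of $S$ are idle to $\Lc(P\setminus S)$.
\end{Lemma}

\begin{proof}
First let $S=\{v\}$ and take $\pi'\in\Lc(P\setminus\{v\})$. Start just after the last letter $p<_Pv$ of $\pi'$, or at the beginning if there is none. Insert $v$ before the next letter larger than $v$, or at the end if there is none. All elements above $v$ in $P$ come after the starting point and are larger than $v$, so the result is a linear extension. This is the only insertion in which $v$ is idle. The letter before $v$ (possibly $\pi_0=0$) is smaller than $v$, and the letter after $v$, if any, is larger. Hence $\pk$ is unchanged.

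The general case follows by induction if deleting an idle letter $v$ never changes whether another letter $w$ is idle. We check this.

Suppose $v>w$. Then $v$ is the last letter or is followed by a larger one. So its deletion changes neither $B(w)$ nor whether $B(w)$ is a prefix.

Suppose $v<w$. Then $B(w)$ loses at most the letter $v$, and it is a prefix after the deletion if and only if it was one before. We may assume that $v$ lies in $B(w)$, so that $B(v)$ is contained in $B(w)$. If $v$ comes after $w$, then $B(v)$ lies after $w$ and is not a prefix. It therefore contains a second letter, and $w$ is not the last letter of $B(w)$ either before or after the deletion. If $v$ comes before $w$ and $v<_Pw$, then either $B(v)$ contains a letter $p<_Pv<_Pw$, or $B(v)$, and hence $B(w)$, is a prefix. So the second condition for $w$ holds both before and after the deletion. In the remaining case $v$ affects neither condition.
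\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Put $\Kc=G[\Kc_1,\dots,\Kc_n]$ and $d=d_1+\dots+d_n$.

We first show that $\Kc$ is reflexive. It is defined by inequalities $\sum_{i\in C}\langle\yb_i,\xb_i\rangle\le1$, where $C$ is a clique and $\yb_i$ is a vertex of $\Kc_i^\vee$. These have integer coefficients, so it suffices to show that $\Kc$ is a lattice polytope. If $(\xb_1,\dots,\xb_n)\in\Kc$, then the vector $(\|\xb_i\|_{\Kc_i})_i$ is a convex combination of vectors $\eb_W$ with $W$ stable, by Proposition~\ref{prop:chvatal}. Hence $\Kc$ is the convex hull of the lattice polytopes $\prod_{i\in W}\Kc_i\times\{0\}$ with $W$ stable.

We turn to $\gamma$-positivity. For $\mathbf a\in\ZZ_{\ge0}^n$, let $\|\mathbf a\|_G$ be the largest sum of its entries over a clique of $G$. Then
\[
F_\Kc(t)=\sum_{\mathbf a\in\ZZ_{\ge0}^n}t^{\|\mathbf a\|_G}\prod_{i=1}^n[s^{a_i}]F_{\Kc_i}(s).
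\]
By (\ref{eq:F}), each $F_{\Kc_i}(s)$ is a nonnegative combination of the series $q(s)^{j}\lambda(s)^{d_i-2j}$. Moreover
\[
\lambda(s)=\sum_{y\in\ZZ}s^{|y|},\qquad q(s)=\sum_{(y,y')\in\ZZ^2\setminus\{(0,0)\}}s^{|y|+|y'|}.
\]
Let $H$ be the graph obtained from $G$ by replacing each vertex $i$ with a clique on $d_i$ vertices. It is again a comparability graph or an incomparability graph: replace the element $i$ of the poset by a chain or an antichain, respectively. It follows that $F_\Kc(t)$ is a nonnegative combination of series
\[
F_{\mathcal M}(t)=\sum_{\yb}t^{\|\yb\|_{\Qc_H^\pm}},
\]
where $\mathcal M$ is a set of disjoint pairs of vertices of $H$, and $\yb$ runs over the points of $\ZZ^d$ that do not vanish identically on any pair in $\mathcal M$. For $\mathcal N\subset\mathcal M$, let $H-\mathcal N$ be obtained by deleting the vertices of the pairs in $\mathcal N$. By inclusion--exclusion,
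\[
F_{\mathcal M}(t)=\sum_{\mathcal N\subset\mathcal M}(-1)^{|\mathcal N|}F_{\Qc^\pm_{H-\mathc N}}(t).
\]

Let $Q$ be a naturally labeled poset that gives $H$. If $H$ is its comparability graph, let $\Omega=\Lc(Q)$ with the statistic $\kappa=\pk$. If $H$ is its incomparability graph, let $\Omega$ be the set of enriched $Q$-flows with $\kappa=|D|$. Proposition~\ref{prop:chain} and Lemma~\ref{lem:idleext} in the first case, and Theorem~\ref{thm:main} and Lemma~\ref{lem:idleflow} in the second, give
\[
F_{\Qc^\pm_{H-\mathcal N}}(t)=\sum_{\alpha}q^{\kappa(\alpha)}\lambda^{d-2|\mathcal N|-2\kappa(\alpha)}.
\]
Here $\alpha$ runs over the members of $\Omega$ in which all vertices of the pairs in $\mathcal N$ are idle, and every exponent of $\lambda$ is nonnegative.

Let $\tau(\alpha)$ be the number of pairs in $\mathcal M$ whose two vertices are idle in $\alpha$. Since $1-\lambda^{-2}=q\lambda^{-2}$, we obtain
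\[
F_{\mathcal M}(t)=\sum_{\alpha\in\Omega}q^{\kappa(\alpha)}\lambda^{d-2\kappa(\alpha)}(1-\lambda^{-2})^{\tau(\alpha)}
=\sum_{\alpha\in\Omega}q^{\kappa(\alpha)+\tau(\alpha)}\lambda^{d-2\kappa(\alpha)-2\tau(\alpha)}.
\]
The exponents of $\lambda$ are nonnegative, as one sees by taking for $\mathcal N$ the set of all pairs idle in $\alpha$. By (\ref{eq:F}), $h^*(\Kc,t)$ is $\gamma$-positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lab}]
Suppose that $H$ is obtained from $G$ by substituting perfect graphs $G_1,\dots,G_n$ for its vertices. The cliques of $H$ are the unions of cliques of the $G_i$, taken over the vertices $i$ of a clique of $G$. Hence
\[
\Qc^\pm_H=G[\Qc^\pm_{G_1},\dots,\Qc^\pm_{G_n}].
\]
The one-vertex graph gives $h^*=1+t$. By Theorem~\ref{thm:comp} and induction, $h^*(\Qc^\pm_H,t)$ is $\gamma$-positive for every $H\in\Gc$. Now apply Proposition~\ref{prop:average}.
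\end{proof}

We close with two families that are in general not symmetric in the coordinate hyperplanes.

\begin{Corollary}\label{cor:twin}
Let $G,G'\in\Gc$ be graphs on $[n]$. Then $\conv(\Qc_G\cup(-\Qc_{G'}))$ and the Minkowski sum $\Qc_G+(-\Qc_{G'})$ are reflexive polytopes with $\gamma$-positive $h^*$-polynomials.
\end{Corollary}

\begin{proof}
Write $\xb=\xb^+-\xb^-$ with $\xb^+,\xb^-\ge0$ of disjoint supports. Stable set polytopes are closed under decreasing coordinates within $\RR^n_{\ge0}$. Hence $\xb$ lies in the first polytope if and only if $\xb^+\in s\Qc_G$ and $\xb^-\in(1-s)\Qc_{G'}$ for some $0\le s\le1$. It lies in the second if and only if $\xb^+\in\Qc_G$ and $\xb^-\in\Qc_{G'}$.

Consider the orthant whose nonnegative coordinates are indexed by $J\subset[n]$. By Proposition~\ref{prop:chvatal}, the two polytopes agree there with $\Qc^\pm_H$, where $H$ is the join, respectively the disjoint union, of the subgraph of $G$ on $J$ and the subgraph of $G'$ on $[n]\setminus J$. Both graphs belong to $\Gc$, so Theorem~\ref{thm:lab} applies.
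\end{proof}

When $G$ and $G'$ are comparability graphs, the first polytope is a twinned chain polytope, whose $\gamma$-positivity was shown in \cite{OTlab}. Its dual is the second polytope for the complements of $G$ and $G'$. Thus Corollary~\ref{cor:twin} shows that the dual of every twinned chain polytope also has a $\gamma$-positive $h^*$-polynomial.

\end{document}
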